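# Nonradial instability of electrically charged stars, regular black holes, quasiblack holes, and quasinonblack holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilfoyle's charged fluid spheres include pressure stars, tension stars, and regular black holes, with quasiblack holes and quasinonblack holes as limits. Masa, Lemos, and Zanchin found numerically that four regions of this family can be stable against radial perturbations. We prove that no solution in these regions is linearly stable. The proof uses the complete linearized Einstein-Maxwell-fluid system. We show that (i) for every finite adiabatic index with real sound speed, each sufficiently high multipole $\ell$ has an exponentially growing mode, whose rate is asymptotic to an explicit multiple of $\sqrt\ell$; (ii) the stars, and the black holes with positive enthalpy, are unstable for any finite bulk modulus; (iii) measured in proper time, the instability is uniform in the quasiblack hole and quasinonblack hole limits; (iv) the radial critical index diverges as $(1-r_0^2/R^2)^{-1/2}$, with an explicit coefficient, for pressure quasiblack holes and for quasinonblack holes.

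## I. Introduction

Electric repulsion lets a relativistic star be more compact than a neutral one. Guilfoyle [1] found an exact family of charged perfect fluid spheres with a Reissner-Nordström exterior. Its stars reach the Buchdahl-Andréasson bound [2]. They can also approach their own gravitational radius with finite pressure, and so become quasiblack holes [3].

Lemos and Zanchin [4] showed that the same family contains overcharged stars held together by tension, and regular black holes whose matter lies inside the Cauchy horizon. The extremal limit of the latter is a quasinonblack hole in the sense of Ref. [5].

Earlier stability results for these objects concern radial motion. Chandrasekhar's pulsation equation [6] was extended to charged fluids by Omote and Sato [7] and by Glazer [8]. Masa, Lemos, and Zanchin [9], in the work closest to this one, solved it numerically across Guilfoyle's family. They found radial stability in four regions, provided a constant adiabatic index exceeds a critical value in modulus. Some of their values were reproduced in Ref. [10]. They noted that radial stability is only a necessary condition, and left nonspherical perturbations open. We know of no later work that settles this question.

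Two nonradial mechanisms are classical for neutral fluids. One is convection, treated in Newtonian gravity by Pekeris [11], Lebovitz [12], and recently Lin, Wang, and Zhu [13]. The other is the Rayleigh-Taylor instability of a surface at which the pressure increases outward [14,15]. Relativistic criteria for neutral stars were developed in Refs. [16–18], and Ref. [19] derives exponential growth from negative canonical energy. For charged stars, Shi et al. [20] gave a general criterion in terms of the sign of the canonical energy.

Our aim is to decide the stability of the solutions that pass the radial test. We first prove a theorem that produces exact growing modes of a general charged sphere, allowing a density jump at the surface, negative pressure, negative enthalpy, and a horizon. We then evaluate its hypotheses in closed form on Guilfoyle's family.

Three ideas are borrowed. The second-order action is that of Taub and of Friedman and Schutz [21], recently used in Lorenz gauge for numerical work on neutral stars [22]. The weakness of field perturbations at high $\ell$ is Cowling's observation [23], which we replace by an estimate. Variational problems labeled by the growth rate were used by Guo and Tice [24].

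Section II gives the perturbation equations and the general theorem. Section III describes the solutions, Sec. IV contains the results, and Sec. V concludes. Derivations and the longer proofs are in Appendices A–D.

## II. Charged fluid spacetimes, perturbation equations, and instability criteria

### A. Basic equations

In units $G=c=1$ the field equations are
$$G_{\mu\nu}=8\pi T_{\mu\nu},\qquad \nabla_\nu F^{\mu\nu}=4\pi J^\mu,\qquad F=d\mathcal A. \tag{1}$$
The sources are the Maxwell field and a perfect fluid with energy density $\rho$, pressure $p$, enthalpy density $w=\rho+p$, and charge density $\rho_e$. As in Ref. [9], the charge moves with the fluid and the motion is adiabatic. We write $K=\gamma p$ for the bulk modulus, where $\gamma$ is the adiabatic index. The squared sound speed is $K/w$.

### B. General spherical equations

The equilibrium fields are
$$ds^2=-N^2dt^2+dz^2+r^2d\Omega^2,\qquad \mathcal A=-\phi\,dt .$$
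A prime denotes the derivative with respect to the proper distance $z$. With $E=-\phi'/N$,
$$(r^2E)'=4\pi r^2\rho_e,\qquad p'=-w\frac{N'}{N}+\rho_eE. \tag{2}$$

The fluid fills a ball $\mathcal B=\{z\le z_0\}$, on which all fields are smooth and $N>0$. A subscript $0$ marks surface values. We have $p_0=0$, and the ball is joined without a shell to a Reissner-Nordström spacetime of mass $m$ and charge $q$. The metric and the potential therefore have Lipschitz first derivatives.

Let $\Sigma$ be the static slice, with derivative $D$ and volume element $dV$. For a *star*, $\Sigma$ extends to infinity. For a *black hole core*, $r_0<r_-<r_+$ and $\Sigma$ ends at $r=r_-$, where $r_\pm=m\pm\sqrt{m^2-q^2}$.

We assume that $K(z)$ is smooth on $\mathcal B$ and that, for some $c>0$,
$$w\neq0,\qquad K/w\ge c\,(z_0-z)\qquad\text{on }\mathcal B. \tag{H}$$
This allows a finite adiabatic index, for which $K_0=0$, as well as a liquid with $K_0\ne0$.

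The size of the background fields is measured by
$$\beta=|N'/N|+|E|+|{\rm Riem}|^{1/2}+\mathbf 1_{\mathcal B},$$
with tensor norms taken in the static orthonormal frame. For a star $r\beta$ is bounded. For a black hole core $N\beta$ is bounded.

### C. Nonradial perturbations of the fluid configurations

#### 1. Lagrangian and Eulerian perturbations

Let $\xi$ be the spatial displacement of the fluid, and $\xi_n$ its component along the outward unit normal $n$. Let $\psi=(h_{\mu\nu},\alpha_\mu)$ be the Eulerian perturbation of $(g_{\mu\nu},\mathcal A_\mu)$. The fractional change in the volume of a fluid element, and the Lagrangian change of its pressure, are
$$\Theta=D\cdot\xi+\tfrac12h^i{}_i,\qquad \Delta p=-K\Theta .$$
The strain $h_{ij}+2D_{(i}\xi_{j)}$ is gauge invariant.

#### 2. The perturbation equations

The linearized equations are the Euler-Lagrange equations of the following Lagrangian, derived in Appendix A:
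$$L=\frac12\int_{\mathcal B}\Big(\frac wN|\dot\xi|^2-NK\Theta^2\Big)dV-\frac12U[\xi]+L_c+L_f. \tag{3}$$
The potential term is
$$U[\xi]=\int_{\mathcal B}N\big(2p'\xi_nD\cdot\xi+\mathcal S\xi_n^2\big)dV-\oint_{\partial\mathcal B}Np'\xi_n^2\,dS,\qquad \mathcal S=E\rho_e'-\frac{N'}N\rho' . \tag{4}$$
The coupling between the fluid and the fields is
$$L_c=\int_{\mathcal B}\Big\{\xi^i\Big(wD_i\frac{h_{tt}}{2N}+\rho_eD_i\alpha_t\Big)+\dot\xi^i\Big(\frac wNh_{ti}+\rho_e\alpha_i\Big)-\frac N2p'\xi_nh^\mu{}_\mu\Big\}dV. \tag{5}$$
Write $\bar h$ for the trace reverse of $h$, and put $Z_\mu=\nabla^\nu\bar h_{\mu\nu}$ and $Z=\nabla^\mu\alpha_\mu$. The field term is
$$L_f=\int_\Sigma\Big\{-\frac{\nabla_\kappa h_{\mu\nu}\nabla^\kappa\bar h^{\mu\nu}}{64\pi}-\frac{\nabla_\mu\alpha_\nu\nabla^\mu\alpha^\nu}{8\pi}+\frac{Z_\mu Z^\mu}{32\pi}+\frac{Z^2}{8\pi}+O(\beta)\psi\nabla\psi+O(\beta^2)\psi\psi\Big\}N\,dV. \tag{6}$$
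The last two terms are kept throughout. Only the size of their coefficients will matter.

#### 3. Growing modes, boundary conditions, and instability criteria

Let $\|\cdot\|$ be the $L^2$ norm with measure $N\,dV$, and define
$$\|\xi\|_{\mathcal X}^2=\|\xi\|^2+\big\||K|^{1/2}D\cdot\xi\big\|^2,\qquad \|\psi\|_\sigma^2=\|D\psi\|^2+\sigma^2\|\psi/N\|^2. \tag{7}$$

A *growing mode* is a weak solution $e^{\sigma t}(\xi,\psi)$ of the linearized equations with $\sigma>0$, finite norms (7), and nonzero strain. It is therefore not pure gauge. Variations are unrestricted at the fluid surface, so the weak equations include the junction conditions and the condition $\Delta p=0$. The norms impose decay at infinity, or at $r_-$.

Define the effective surface gravity and the squared buoyancy frequency by
$$g_0=-\frac{N^2p'}{w}\bigg|_{z_0},\qquad \omega_b^2=\frac{N^2}{w}\Big(\mathcal S-\frac{p'^2}{K}\Big). \tag{8}$$

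**Theorem 1.** *Consider a star or a black hole core satisfying (H). In each of the following cases, every sufficiently large $\ell$ has a polar growing mode, with rate $\sigma_\ell$.*

*(A) $g_0<0$. In this case put $s=1$.*

*(B) $g_0>0$ and $\gamma$ has a finite surface value $\gamma_0$, which is positive by (H). In this case put $s=\sqrt{1+\gamma_0^2}-\gamma_0$.*

*(C) The object is a star and $\omega_b^2<0$ at some interior point.*

*In cases (A) and (B),*
$$\sigma_\ell^2\ge s\frac{|g_0|}{r_0}\ell-C,\qquad \lim_{\ell\to\infty}\frac{\sigma_\ell^2}{\ell}=s\frac{|g_0|}{r_0}. \tag{9}$$
*In case (C), $\liminf\sigma_\ell^2\ge\sup(-\omega_b^2)$.*

The proof is in Appendices B and C. It shows that $C$ and the lowest admissible $\ell$ are controlled by bounds on the interior data, by $\sup|r'|$, and by $\sup r\beta$ for stars or $\sup N\beta$ for cores.

## III. Electrically charged spheres: Guilfoyle's solution

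### A. The analytical solutions

The family is defined by $8\pi\rho+E^2=3/R^2$ and $N^2=a\phi^2$, with $R$ and $a$ constant [1,4]. We use $R$ as the unit of length, take $r_0<1$, and put
$$r=\sin z,\qquad y=\cos z,\qquad \lambda=\frac{q^2}{r_0^4},\qquad b=\frac1a=\frac{4\lambda y_0^2}{r_0^2(1-\lambda)^2}.$$
The solution is conveniently written in terms of
$$u=u_0+(2b-1)(y-y_0),\qquad u_0=\frac{2y_0}{1-\lambda}=y_0\pm\sqrt{y_0^2+br_0^2}, \tag{10}$$
where the upper sign holds for $\lambda<1$. In the notation of Ref. [9], $u=(2-a)F/(ak_0)$. Up to the overall sign of the charge,
$$\frac{N'}N=\frac ru,\qquad N_0=y_0,\qquad E=\frac{\sqrt b\,r}{u},\qquad 4\pi\rho_e=\sqrt b\,\Big[\frac{3y}u+\frac{(2b-1)r^2}{u^2}\Big], \tag{11}$$
$$8\pi\rho=3-\frac{br^2}{u^2},\qquad 8\pi p=-1+\frac{2y}u+\frac{br^2}{u^2},\qquad 4\pi w=\frac{u+y}u. \tag{12}$$
The solution is regular when $u$ has no zero in $\mathcal B$.

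The $y$ derivative of $8\pi u^2p$ is $2(1-b)(2u-y)$. Integrating from the surface factorizes the pressure:
$$8\pi p=(1-b)\frac{\Pi}{u^2},\qquad \Pi=(y-y_0)(2u+2u_0-y-y_0). \tag{13}$$
Thus $8\pi p_0'=-2r_0(1-b)(2u_0-y_0)/u_0^2$, and Eq. (8) gives
$$\frac{g_0}{r_0}=\frac{y_0}{2}(1-b)(1-\lambda)\frac{3+\lambda}{3-\lambda}. \tag{14}$$

### B. Stars and regular black holes

The four regions in which Ref. [9] finds radially stable solutions are listed below. The labels and the signs of $p$ and $w$ are those of Refs. [4,9]. The last column follows from Eq. (14). We write $u_c$ for the central value of $u$, and include the Schwarzschild stars, $b=0$, in region (a).

| Region | Object | Parameters | $p$ | $w$ | $g_0$ |
|---|---|---|---|---|---|
| (a) | pressure star | $\lambda<1,\ b<1,\ u_c>0$ | $+$ | $+$ | $+$ |
| (b) | tension star | $\lambda<1,\ b>1$ | $-$ | $+$ | $-$ |
| (d1) | phantom black hole | $\lambda>3,\ b<1$ | $-$ | $-$ | $+$ |
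| (e2) | tension black hole | $1<\lambda<3,\ b<1,\ u_c<-1$ | $-$ | $+$ | $-$ |

In each region $p$ has a simple zero at the surface. Hence (H) holds for every smooth, nowhere vanishing $\gamma(z)$ whose sign gives a real sound speed.

### C. The quasiblack hole and quasinonblack hole limits

Let $y_0\to0$ at fixed $a$. Then $u\to u_*=\pm\sqrt b+(2b-1)y$. With the upper sign, $u_*$ has no zero on $[0,1]$ exactly when $a<4$. With the lower sign, the limit is regular with $w>0$ exactly when $a>4$. This gives three families:

- tension quasiblack holes, with the upper sign and $0<a<1$;
- pressure quasiblack holes, with the upper sign and $1<a<4$;
- quasinonblack holes, with the lower sign and $a>4$.

In each family the functions $\hat N=N/N_0$, $\rho$, $p$, and $\rho_e$ converge smoothly in $z$. The last factor of $\Pi$ tends to $\pm4\sqrt b+(4b-3)y$, which has no zero on $[0,1]$. So (H) holds uniformly for a fixed constant $\gamma$ of the appropriate sign.

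## IV. Stability analysis: Results for regular stars, regular black holes, quasiblack holes, and quasinonblack holes

The main result is the following. It is proved in Secs. IV A and IV B.

**Theorem 2.** *Take any Guilfoyle solution with $r_0<R$ in region (a), (b), (d1), or (e2), and any smooth, nowhere vanishing adiabatic index with real sound speed. Then every sufficiently large $\ell$ has a growing mode, and*
$$\lim_{\ell\to\infty}\frac{R^2\sigma_\ell^2}{\ell}=\frac s2\sqrt{1-\frac{r_0^2}{R^2}}\;\bigg|\Big(1-\frac1a\Big)(1-\lambda)\frac{3+\lambda}{3-\lambda}\bigg|>0,\qquad \lambda=\frac{q^2R^2}{r_0^4}. \tag{15}$$
*Here $s=1$ in (b) and (e2), and $s=\sqrt{1+\gamma_0^2}-\gamma_0$ in (a) and (d1). In (a), (b), and (e2), growing modes exist at all large $\ell$ for every bulk modulus satisfying (H), including those with $K_0\ne0$.*

### A. The instability of regular stars

#### 1. Zero charge and undercharged pressure stars

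In region (a) we have $g_0>0$, so Theorem 1(B) and Eq. (14) give Eq. (15). As a check, for $q=0$ and $r_0\ll R$ the formula becomes
$$\sigma_\ell^2\simeq\ell\,\frac{m}{r_0^3}\big(\sqrt{1+\gamma^2}-\gamma\big),$$
which is the large-$\ell$ limit of Pekeris's Newtonian result [11].

Stiffening the surface layers does not stabilize these stars, because they are also convectively unstable near the center. From Eqs. (4), (11), and (12),
$$\mathcal S=-\frac ru\big(\rho-\sqrt b\,\rho_e\big)',\qquad 8\pi\big(\rho-\sqrt b\,\rho_e\big)=3-\frac{6by}u-\frac{b(4b-1)r^2}{u^2}.$$
Using $y'=-r$ and $u'=-(2b-1)r$, we find
$$4\pi\mathcal S=-\frac{br^2}{u^4}\Big[3u^2+(4-10b)uy-(4b-1)(2b-1)r^2\Big]. \tag{16}$$
At the center the bracket equals $u_c(3u_c+4-10b)$. For $b<1$, Eq. (10) gives
$$u_c=2(1-b)y_0+\sqrt{b+(1-b)y_0^2}+2b-1\ \ge\ \sqrt b+2b-1,$$
and therefore
$$3u_c+4-10b\ \ge\ (1-\sqrt b)(1+4\sqrt b)>0 .$$

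So $\mathcal S<0$ for small $r>0$ whenever $0<b<1$, and then $\omega_b^2<0$ there for every $K>0$. For $b=0$ we have $\mathcal S=0$, and $\omega_b^2<0$ wherever $p'\neq0$. Theorem 1(C) applies in both cases. Physically, the part of the density that the electric field does not support increases outward, so the charged star is top-heavy.

#### 2. Overcharged tension stars

In region (b) we have $g_0<0$. Theorem 1(A) gives Eq. (15) with $s=1$, for every $K$ satisfying (H). The net force of gravity and electric repulsion on the surface layer points into the vacuum, which is the Rayleigh-Taylor configuration. The unstable motion needs no compression at leading order, so increasing $|\gamma|$ cannot remove it.

### B. The instability of regular black holes

#### 1. Regular black holes with negative energy densities

In region (d1) both $p$ and $w$ are negative, so a real sound speed requires $\gamma>0$. Since $g_0>0$, Theorem 1(B) gives Eq. (15).

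#### 2. Regular tension black holes with positive enthalpy density

In region (e2) we have $g_0<0$. Theorem 1(A) gives Eq. (15) for every $K$ satisfying (H). This completes the proof of Theorem 2. ∎

In both regions the mode is defined in the static region $r<r_-$ and is driven by the fluid surface. It is distinct from the blueshift instability of the Cauchy horizon.

### C. The instability of quasiblack holes and quasinonblack holes

#### 1. Nonradial perturbations

As $y_0\to0$, all interior frequencies carry the redshift factor $N_0=y_0$. The relevant rate is thus $\sigma/N_0$, measured by a clock on the surface.

**Theorem 3.** *Along each family of Sec. III C, fix a constant $\gamma\neq0$ with real sound speed. There are constants $\ell_0$ and $C$, independent of $y_0$, such that for small $y_0$ every $\ell\ge\ell_0$ has a growing mode with*
$$\frac{\sigma_\ell^2}{N_0^2}\ge s\frac{|g_0|}{r_0N_0^2}\,\ell-C,\qquad\text{where}\qquad \frac{|g_0|}{r_0N_0^2}\to\frac{2|a-1|}{\sqrt a}>0. \tag{17}$$

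*Proof.* The limit follows from Eq. (14), since $(1-\lambda)/y_0=2/u_0\to\pm2\sqrt a$ and $\lambda\to1$.

Rescale $t$ so that the lapse is $\hat N$. The interior data are then uniformly controlled, by Sec. III C. Outside the matter, $|r'|\le1$, and $r|E|$ and $r|{\rm Riem}|^{1/2}$ are uniformly bounded. It remains to bound $N'/N$.

With the original normalization, the exterior obeys $r^4N'^2=(m-q^2/r)^2=q^2N^2+m^2-q^2$. The junction condition $m=r_0^3(1+\lambda)/2$ gives $m^2-q^2=(1-b)r_0^6y_0^2/u_0^2$. Hence
$$r^4\Big(\frac{N'}N\Big)^2=q^2+\frac{(1-b)r_0^6}{u_0^2\hat N^2}.$$
For $\lambda<1$ the exterior lapse increases outward, so $\hat N\ge1$ and $r\beta$ is uniformly bounded. For a core, $\hat N\le1$ on $r_0\le r<r_-$, so $\hat N\beta$ is uniformly bounded. The constants of Theorem 1 are therefore uniform. ∎

In particular, the tension quasiblack holes, which are radially stable for modest $|\gamma|$ [9], are unstable.

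#### 2. Radial perturbations

Reference [9] evaluates the radial critical index $\gamma_{\rm cr}$ at small nonzero $y_0$. For quasinonblack holes, its abstract reports instability while its conclusions report stability at finite $\gamma$. The limit can be found exactly, as shown in Appendix D.

**Theorem 4.** *For pressure quasiblack holes (upper sign) and quasinonblack holes (lower sign),*
$$\lim_{y_0\to0}y_0|\gamma_{\rm cr}|=2a\int_0^1\frac{y\sqrt{1-y^2}\;u_*^2}{\big|\pm4\sqrt b+(4b-3)y\big|}\exp\Big(3\int_0^y\frac{d\tilde y}{u_*(\tilde y)}\Big)dy, \tag{18}$$
*which is finite and positive. For tension quasiblack holes, $|\gamma_{\rm cr}|$ stays bounded.*

## V. Conclusions

### A. Main results

Every solution in the four radially stable regions of Guilfoyle's family is linearly unstable in the matter model of Ref. [9]. This holds for all parameter values, for position-dependent adiabatic indices, and with the gravitational and electromagnetic perturbations included. The growth rates are unbounded, so no bound of the form $Ce^{ct}$ holds for all linear perturbations. Reference [9] finds radial instability in the other two regular regions, (d2) and (e1). Taken together, the results leave no open region of the family stable.

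The theorems do not cover the following cases:

- the extremal dust stars, $a=1$, for which $g_0$ and $\mathcal S$ both vanish;
- the boundary curves on which $w$ has a zero;
- the solutions with a lightlike surface, $r_0=R$, including the de Sitter black hole;
- phantom cores with $K_0\ne0$, which need an infinite surface adiabatic index.

We have not determined the lowest unstable multipole. Viscosity, rigidity, or surface tension would change the short-wavelength behavior and would require a separate analysis.

### B. Summary table

| Configuration | Radial perturbations [9] | General perturbations |
|---|---|---|
| Pressure stars (a) | stable for $\gamma>\gamma_{\rm cr}$ | unstable for every $K$ |
| Tension stars (b) | stable for $\gamma<\gamma_{\rm cr}$ | unstable for every $K$ |
| Phantom black holes (d1) | stable for $\gamma>\gamma_{\rm cr}$ | unstable for every finite $\gamma$ |
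| Tension black holes (e2) | stable for $\gamma<\gamma_{\rm cr}$ | unstable for every $K$ |
| Tension quasiblack holes | stable for $\gamma<\gamma_{\rm cr}$ | uniformly unstable |
| Pressure quasiblack holes, quasinonblack holes | numerically large threshold | uniformly unstable; radial threshold obeys Eq. (18) |

## Appendix A: Derivation of the perturbation equations

Label a fluid element by its equilibrium position $X$, and let $x^\mu=(t,x^i(t,X))$ be its worldline. Put $\tau=(-g_{\mu\nu}\dot x^\mu\dot x^\nu)^{1/2}$ and define $j$ by $\sqrt{-g}\,d^3x=j\,dV(X)$. Then $j/\tau$ is the proper volume of the element divided by its equilibrium value. The rest energy per unit equilibrium volume is
$$e=\rho-p\,(j/\tau-1)+\tfrac12K(j/\tau-1)^2+\cdots .$$
Here $\rho$, $p$, $K$, and $\rho_e$ are evaluated at $X$. With $\mathcal R$ the scalar curvature, the action for Eq. (1) is
$$\frac1{16\pi}\int(\mathcal R-F_{\mu\nu}F^{\mu\nu})\sqrt{-g}\,d^4x+\int dt\int_{\mathcal B}\big(-\tau e+\rho_e\mathcal A_\mu\dot x^\mu\big)dV .$$
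Through second order, $-\tau e=-w\tau+pj-\frac12NK\Theta^2$.

Take $x$ to be the unit-time flow of $\xi$, and write $\partial_\xi=\xi^iD_i$. The second-order terms that contain $\xi$ are
$$\tau_2=\tfrac12\partial_\xi^2N-\frac{|\dot\xi|^2}{2N}-\partial_\xi\frac{h_{tt}}{2N}-\frac{h_{ti}\dot\xi^i}N,$$
$$j_2=\tfrac12D\cdot\big[\xi\,D\cdot(N\xi)+Nh^\mu{}_\mu\,\xi\big],$$
$$(\mathcal A_\mu\dot x^\mu)_2=-\tfrac12\partial_\xi^2\phi+\partial_\xi\alpha_t+\alpha_i\dot\xi^i .$$
The jumps of $N''$ and $\phi''$ affect only a layer of thickness $O(\xi)$, so they enter at third order.

Integrate $pj_2$ by parts, using $p_0=0$. The terms linear in $\psi$ give Eq. (5). The terms in $\xi$ alone give the kinetic energy and
$$-\frac12\int_{\mathcal B}\big[w\,\partial_\xi^2N+\rho_e\partial_\xi^2\phi+\partial_\xi p\;D\cdot(N\xi)\big]dV .$$
By Eq. (2), $w\partial_\xi N+\rho_e\partial_\xi\phi+N\partial_\xi p=0$. Applying $\partial_\xi$ to this identity turns the bracket into
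$$N\mathcal S\xi_n^2+2Np'\xi_nD\cdot\xi-D\cdot(Np'\xi_n\,\xi),$$
which gives Eq. (4).

The remaining fluid terms are algebraic in $\psi$, with bounded coefficients supported in $\mathcal B$. Adding them to the standard second variation of the Einstein-Maxwell action gives Eq. (6). Commuting derivatives produces no surface term there, because the curvature is bounded.

## Appendix B: Elimination of the fields and consistency of the gauge

### 1. A symmetric bilinear form

Delete the terms $Z_\mu Z^\mu$ and $Z^2$ from $L$, and let $\tilde L(\cdot,\cdot)$ be the symmetric bilinear form of the resulting gauge-fixed Lagrangian. Let $\mathsf T$ reverse the signs of $h_{ti}$ and $\alpha_i$. For time-independent $\Phi=(\xi,\psi)$, define
$$\mathcal I_\sigma(\Phi,\tilde\Phi)=-2\tilde L\big(e^{\sigma t}\Phi,\,e^{-\sigma t}\mathsf T\tilde\Phi\big).$$
Then $e^{\sigma t}\Phi$ solves the gauge-fixed equations exactly when $\mathcal I_\sigma(\Phi,\cdot)=0$. The form is symmetric, because the action and the background are invariant under time reversal combined with $\mathcal A\to-\mathcal A$.

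From Eqs. (3)–(6),
$$\mathcal I_\sigma(\Phi,\Phi)=\sigma^2T[\xi]+P[\xi]+U[\xi]+2M_\sigma(\xi,\psi)+G_\sigma(\psi,\psi),$$
where $G_\sigma$ collects the terms quadratic in $\psi$, and
$$T=\int_{\mathcal B}\frac wN|\xi|^2dV,\qquad P=\int_{\mathcal B}NK(D\cdot\xi)^2dV,$$
$$M_\sigma=\int_{\mathcal B}\Big[-\xi\cdot DW+\tfrac12NKh^i{}_i\,D\cdot\xi+O(1+\sigma)\,\xi\psi\Big]dV,\qquad W=\frac{wh_{tt}}{2N}+\rho_e\alpha_t. \tag{B1}$$

Different harmonics and parities decouple. We restrict to real fields that transform like $Y=Y_{\ell0}$, and put $\Lambda=\sqrt{\ell(\ell+1)}$. Let $\mathcal X$ be the completion of the smooth displacements on $\mathcal B$, and $\mathcal Y$ that of the smooth compactly supported $\psi$, in the norms (7). Constants $C$ do not depend on $\ell$ or $\sigma$.

### 2. Inversion of the field operator

The three rotation generators $\Omega_a$ satisfy $\sum_a\int|\mathcal L_{\Omega_a}\psi|^2d\Omega=\Lambda^2\int|\psi|^2d\Omega$. Each Lie derivative differs from $D_{\Omega_a}$ by an algebraic term of size at most $C(1+|r'|)|\psi|$, and $|\Omega_a|\le r$. For large $\ell$ it follows that
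$$\ell\,\|\psi/r\|\le C\|D\psi\| . \tag{B2}$$
The same holds for any scalar or vector field in this multipole.

Fix a small $\varepsilon>0$. The bounds on $r\beta$ and $N\beta$ give
$$\|\beta\psi\|\le\varepsilon\|\psi\|_\sigma \tag{B3}$$
in the following *admissible range*: $\ell\ge\ell_0$ and $\sigma>0$ for a star, and $\ell\ge\ell_0$ and $\sigma\ge\sigma_0$ for a core, with $\ell_0$ and $\sigma_0$ large enough.

The slice is totally geodesic, so spatial covariant derivatives reduce to $D$. The derivative along the unit time direction is $N^{-1}\partial_t+O(\beta)$. Equations (6) and (B3) then give
$$G_\sigma(\psi,\tilde\psi)=\int_\Sigma\Big[\langle D\psi,JD\tilde\psi\rangle+\frac{\sigma^2}{N^2}\langle\psi,J\tilde\psi\rangle\Big]N\,dV+O(\varepsilon)\|\psi\|_\sigma\|\tilde\psi\|_\sigma .$$
Here $\langle\cdot,\cdot\rangle$ is the positive product on frame components. The constant matrix $J$ is composed of the Lorentzian signs, trace reversal, $\mathsf T$, and numerical factors. It is indefinite, but it is invertible and commutes with $D$ and with rotations. Thus, for small $\varepsilon$,
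$$G_\sigma(\psi,J^{-1}\psi)\ge\tfrac12\|\psi\|_\sigma^2 .$$

Equations (B1) and (B2) give
$$|M_\sigma(\xi,\psi)|\le C\big(\|\xi\|+\ell^{-1}|P|^{1/2}\big)\|\psi\|_\sigma .$$
By the Lax-Milgram theorem, each $\xi\in\mathcal X$ determines a unique $\psi_\xi\in\mathcal Y$ with $G_\sigma(\psi_\xi,\cdot)=-M_\sigma(\xi,\cdot)$. The back-reaction
$$R_\sigma(\xi,\tilde\xi)=M_\sigma(\xi,\psi_{\tilde\xi})=-G_\sigma(\psi_\xi,\psi_{\tilde\xi})$$
is symmetric and norm continuous in $\sigma$. It obeys
$$\|\psi_\xi\|_\sigma^2+|R_\sigma[\xi]|\le C\big(\|\xi\|^2+\ell^{-2}|P[\xi]|\big). \tag{B4}$$
If $\xi$ vanishes near the surface, we may integrate the first term of Eq. (B1) by parts. This gives the sharper bound
$$|R_\sigma[\xi]|\le C\ell^{-2}\big[(1+\sigma)\|\xi\|+\|D\cdot\xi\|\big]^2. \tag{B5}$$

Let $\varsigma$ be the sign of $w$, which is also the sign of $K$. The pair $(\xi,\psi_\xi)$ solves all the gauge-fixed equations exactly when $\xi$ lies in the kernel of
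$$\mathcal Q_\sigma=\sigma^2|T|+|P|+\varsigma\,(U+R_\sigma). \tag{B6}$$

### 3. Consistency of the gauge

**Lemma 1.** *In the admissible range, a nonzero element of the kernel of $\mathcal Q_\sigma$ defines a growing mode.*

*Proof.* The background is a solution, so the bilinear form of $L$ vanishes when one argument is a compactly supported pure gauge field,
$$h=\mathcal L_\Xi\, g,\qquad \alpha_\mu=\Xi^\nu F_{\nu\mu}+\partial_\mu\vartheta,\qquad \xi^i=-\Xi^i .$$
For smooth $\Xi$ and $\vartheta$ these fields are Lipschitz, so they are allowed test fields. When the gauge-fixed equations are tested with them, only the two deleted terms contribute. Varying $\vartheta$ gives $\Box Z=0$. Once $Z=0$ is known, varying $\Xi$ gives $\Box Z_\mu+R_\mu{}^\nu Z_\nu=0$.

Both equations have the form
$$\frac1ND\cdot(ND\mathcal Z)-\frac{\sigma^2}{N^2}\mathcal Z=O\Big(\frac{\beta\sigma}N+\beta^2\Big)\mathcal Z ,$$
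and $\|\mathcal Z\|\le C\|\psi\|_\sigma$ is finite. The solution is locally $H^1$. Away from the surface this is elliptic regularity. Near the surface the equation is a system of ordinary differential equations with bounded coefficients and a Lipschitz leading coefficient.

Choose compactly supported radial cutoffs $\chi_i$ that exhaust $\Sigma$, with $N|\chi_i'|$ uniformly bounded. This is possible at $r_-$ because $N$ vanishes linearly in $z$ there. Test the equation with $(\chi_iN)^2\mathcal Z$ and use Eq. (B3):
$$\|\chi_iN\mathcal Z\|_\sigma^2\le\|(\chi_iN)'\mathcal Z\|^2+C\varepsilon\|\chi_iN\mathcal Z\|_\sigma^2\le2\|N\chi_i'\mathcal Z\|^2+C\varepsilon\|\chi_iN\mathcal Z\|_\sigma^2 .$$
The first term on the right tends to zero, so $\mathcal Z=0$. Thus $Z=Z_\mu=0$, and the original linearized equations hold, including the constraints.

Suppose finally that the strain vanishes. Then $D\cdot\xi=-\frac12h^i{}_i$, so $|P|\le C\ell^{-2}\|\psi\|_\sigma^2$, and Eq. (B4) gives $\|\psi\|_\sigma\le C\|\xi\|$. Korn's inequality on the ball [25] states that $\|D\xi\|\le C(\|D_{(i}\xi_{j)}\|+\|\xi\|)$. Together with Eq. (B2) it yields $\ell\|\xi\|\le C\|\xi\|$. For large $\ell_0$ this contradicts $\xi\ne0$. ∎

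## Appendix C: The eigenvalue problem and the proof of Theorem 1

### 1. Existence of a kernel

Write
$$\xi=\eta(z)\,Y\,n+v(z)\,\frac{r\,DY}\Lambda,\qquad D\cdot\xi=\theta\,Y,\qquad \theta=\frac{(r^2\eta)'}{r^2}-\frac\Lambda r\,v .$$
Let $0\le\chi(z)\le1$ be a smooth cutoff, equal to 1 near $z_0$ and to 0 for $z\le z_0-\delta$. An integration by parts removes the surface term in Eq. (4):
$$U=\int\Big\{-2\chi Np'\frac\Lambda r\,\eta v+2(1-\chi)Np'\eta\theta+\Big[N\mathcal S-r^2\Big(\frac{\chi Np'}{r^2}\Big)'\,\Big]\eta^2\Big\}r^2dz. \tag{C1}$$
This extends $U$ to a bounded form on $\mathcal X$. The function
$$\mu(\sigma)=\inf_{\|\xi\|_{\mathcal X}=1}\mathcal Q_\sigma[\xi]$$
is therefore continuous on the admissible range.

**Lemma 2.** *If $\mu(\sigma)=0$, then $\mathcal Q_\sigma$ has a nonzero kernel.*

*Proof.* Fix $\ell$ and let $\xi_i\to0$ weakly in $\mathcal X$. We first show that $U[\xi_i]\to0$ and $R_\sigma[\xi_i]\to0$.

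By (H), $\int(z_0-z)\eta_i'^2dz$ is bounded on any interval $[z_1,z_0]$ with $z_1>0$. So $\eta_i\to0$ pointwise on $[z_1,z_0)$, and $\eta_i^2$ is bounded by a multiple of $1+|\ln(z_0-z)|$. Dominated convergence, followed by $z_1\to0$, gives $\int r^4\eta_i^2dz\to0$. Since $p'=O(r)$ and $\mathcal S=O(r^2)$ at the center, Eq. (C1) gives $U[\xi_i]\to0$.

Next, $\psi_{\xi_i}\to0$ weakly in $H^1(\mathcal B)$, and so strongly in $L^2(\mathcal B)$. This disposes of every term of Eq. (B1) except the first. With $\xi_\perp$ the tangential part of $\xi$,
$$\int\xi\cdot DW\,dV=\int\big[\xi_n(\chi W)'+\chi\,\xi_\perp\cdot DW-(1-\chi)W\,D\cdot\xi\big]dV .$$
An angular derivative costs only the factor $\Lambda/r$. Each product therefore has one factor that is bounded in $L^2$ and one that tends to zero in $L^2$. Hence $R_\sigma[\xi_i]\to0$.

Thus $\mathcal Q_\sigma$ is the coercive form $\sigma^2|T|+|P|$ plus a weakly continuous form. Take a normalized minimizing sequence with weak limit $\xi$. If $\xi=0$, coercivity would give $\mu>0$. So $\xi\ne0$, and lower semicontinuity gives $\mathcal Q_\sigma[\xi]=0$. Since $\mathcal Q_\sigma\ge0$, this $\xi$ is in the kernel. ∎

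The surface condition can be read off directly. By Eqs. (B1) and (C1), near the surface all terms of the fluid equation except $\int NK\Theta\,D\cdot\tilde\xi\,dV$ are $L^2$-bounded in the test field $\tilde\xi$. Hence $\Delta p=-K\Theta$ is $H^1$ there and vanishes at $z_0$.

We now show that $\mu$ is negative at one value of $\sigma$ and positive for all large $\sigma$. The rate $\sigma_\ell$ is defined as the largest zero of $\mu$.

### 2. Trial displacements

Put $k=\Lambda/r_0$ and $x=k(z_0-z)$. In cases (A) and (B), fix $\chi$ and take
$$r^2\eta=r_0^2\,\chi\,\eta_*(x),\qquad rv=r_0\,\chi\,v_*(x),$$
with exponentially decaying profiles. Then $r^2\theta=-kr_0^2\chi\,(\partial_x\eta_*+v_*)$, up to a term exponentially small in $k$. Replacing the background coefficients by their leading behavior at the surface makes relative errors $O(1/k)$. By Eq. (B4), $R_\sigma=O(|T|)$ for the profiles below.

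*Case (A).* Take $\eta_*=v_*=e^{-x}$. Then $P$ is exponentially small, and Eq. (C1) gives
$$\mathcal Q_\sigma/|T|=\sigma^2-k|g_0|+O(1).$$

*Case (B).* Here $2\gamma_0s=1-s^2$, and to leading order $N|K|=\gamma_0g_0|w|x/(Nk)$. Take
$$\eta_*=-[s+(1-s)x]e^{-x},\qquad v_*=[1-(1-s)x]e^{-x},$$
which is the boundary-layer form of Pekeris's lowest convective mode [11]. Then $\partial_x\eta_*+v_*=2se^{-x}$, and
$$\int_0^\infty(\eta_*^2+v_*^2)\,dx=\frac{1+s^2}2,$$
$$\int_0^\infty\big[\gamma_0x(\partial_x\eta_*+v_*)^2+2\eta_*v_*\big]dx=\gamma_0s^2-s=-s\,\frac{1+s^2}2 .$$
Therefore
$$\mathcal Q_\sigma/|T|=\sigma^2-skg_0+O(1).$$

In both cases $\mu(\sigma)<0$ at $\sigma^2=sk|g_0|-C$. For large $\ell$ this value is admissible for cores as well as for stars.

*Case (C).* Fix $\sigma>0$ with $\sigma^2<\sup(-\omega_b^2)$. Choose a smooth $\eta\ne0$, independent of $\ell$, supported in a compact subinterval of $(0,z_0)$ on which $\sigma^2+\omega_b^2<0$. Choose $v$ so that $\theta=-p'\eta/K$. Then $v=O(1/\ell)$, and Eqs. (4) and (B5) give
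$$\mathcal Q_\sigma=\int\frac{|w|}N\big(\sigma^2+\omega_b^2\big)\eta^2r^2dz+O(\ell^{-2}).$$
This is negative for large $\ell$.

### 3. Positivity at large growth rate

The modulus $|K|$ is bounded below on the support of $1-\chi$. Apply Young's inequality to the second term of Eq. (C1) and use Eq. (B4). For each small $\delta$ and all large $\ell$,
$$\mathcal Q_\sigma\ge(\sigma^2-C_\delta)|T|+(1-\delta)|P|-2\varsigma\int\chi Np'\frac\Lambda r\,\eta v\,r^2dz. \tag{C2}$$
The last term is at most $k(|g_0|+C\delta)|T|$ in modulus. So $\mu(\sigma)>0$ when $\sigma^2>k(|g_0|+C\delta)+C_\delta$.

By continuity, $\mu$ has a largest zero in each of the three cases. Lemmas 1 and 2 turn it into a growing mode, and the trial displacements give the stated lower bounds. Letting $\ell\to\infty$ and then $\delta\to0$ gives the limit (9) in case (A).

It remains to sharpen the upper bound in case (B). Put $\hat\theta=\theta/k$ and $c_0=g_0|w_0|/N_0$. Equation (C2) implies
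$$\mathcal Q_\sigma\ge\big(\sigma^2-skg_0-C\delta k-C_\delta\big)|T|+\delta|P|+kc_0\,\mathcal J,$$
$$\mathcal J=\int\chi\big[s(\eta^2+v^2)+(1-C\delta)\gamma_0x\,\hat\theta^2+2\eta v\big]r^2dz .$$
Define
$$f(x)=\frac{(1-s^2)\,x}{s+(1-s)x}.$$
Both $f$ and $f^2/x$ are bounded, $f(0)=0$, and direct substitution shows that
$$s+\partial_xf=\frac{(1-f)^2}s+\frac{f^2}{\gamma_0x}. \tag{C3}$$
For smooth $\xi$, add to $\mathcal J$ the vanishing quantity
$$-\frac1k\int(\chi fr^2\eta^2)'dz=\int\chi\big[\eta^2\partial_xf-2f\eta(\hat\theta+v)\big]r^2dz+O\Big(\delta+\frac{C_\delta}k\Big)|T| .$$
Minimize the resulting integrand pointwise over $v$ and $\hat\theta$. By Eq. (C3) the minimum is $O(\delta)\eta^2$, so $\mathcal J\ge-(C\delta+C_\delta/k)|T|$. By density, $\mu(\sigma)>0$ when $\sigma^2>k(sg_0+C\delta)+C_\delta$. This gives the limit (9) in case (B) and completes the proof of Theorem 1. ∎

## Appendix D: The radial threshold and the proof of Theorem 4

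The radial pulsation equation [7–9], for $\zeta=r^2\xi^r/N$ and $A=y^{-2}$, has the potential energy
$$\int\frac{N^3\sqrt A}{r^2}\Big\{\gamma p\,(\partial_r\zeta)^2-\Big[w(\partial_r\ln N)^2-\frac4r\partial_rp-Aw(8\pi p+E^2)\Big]\zeta^2\Big\}dr ,$$
where $\zeta$ vanishes at the center. For $w>0$, radial stability is equivalent to positivity of this form. By Eqs. (11)–(13), it is a positive multiple of
$$(1-b)\int_{y_0}^1\big[\gamma\mathcal F(\partial_y\zeta)^2-\mathcal H\zeta^2\big]dy,$$
with
$$\mathcal F=\frac{\hat N^3\Pi}{r\,u^2y^2},\qquad \mathcal H=\frac{\hat N^3}{r^3}\Big[\frac{2(u+y)(r^2-\Pi)}{u^3y^2}+\frac4y\,\partial_y\frac{\Pi}{u^2}\Big].$$
In the two families with $b<1$ we have $\gamma\mathcal F>0$. Hence
$$|\gamma_{\rm cr}|=\sup_{\zeta(1)=0}\frac{\int\mathcal H\zeta^2dy}{\int|\mathcal F|(\partial_y\zeta)^2dy}. \tag{D1}$$

Put $I(y)=\int_y^1dy/|\mathcal F|$. Let $I_*(y)$ be the same function for $y_0=0$, so that $I_*(0)$ is the integral in Eq. (18). By Sec. III C, $|\Pi|/(y-y_0)$ is bounded above and below uniformly. For small $y_0$ this gives
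$$|\mathcal H|\le\frac C{r^3y^2},\qquad I(y)\le Cr^3\big[1+y_0^2\,|\ln(y-y_0)|\big].$$

Set $y=y_0\nu$. At fixed $\nu>1$ we have $y^2\mathcal H\to2a$ and $I\to I_*(0)$. The function $y_0^2|\mathcal H|I$ is dominated by $C(1+|\ln(\nu-1)|)/\nu^2$, which is integrable on $(1,\infty)$.

The Cauchy-Schwarz inequality gives $\zeta^2\le I\int|\mathcal F|(\partial_y\zeta)^2dy$. Therefore
$$y_0|\gamma_{\rm cr}|\le y_0\int_{y_0}^1|\mathcal H|\,I\,dy\ \to\ 2aI_*(0)\int_1^\infty\frac{d\nu}{\nu^2}=2aI_*(0).$$

For the opposite inequality, insert $\zeta=I_*$ in Eq. (D1). Since $|\mathcal F|\le C/(ry)$ and $|\partial_yI_*|\le Cry$, the denominator tends to $I_*(0)$. By the same substitution as above, $y_0$ times the numerator tends to $2aI_*(0)^2$. This proves Eq. (18).

For $b>1$, the threshold is given by Eq. (D1) with $-\mathcal H$ in place of $\mathcal H$. There is a fixed $y_1>0$ such that $\mathcal H>0$ for $y_0\le y\le y_1$. Hence $|\gamma_{\rm cr}|\le\int_{y_1}^1|\mathcal H|I\,dy\le C$. ∎

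## References

[1] B. S. Guilfoyle, Gen. Relativ. Gravit. **31**, 1645 (1999).

[2] J. P. S. Lemos and V. T. Zanchin, Classical Quantum Gravity **32**, 135009 (2015).

[3] J. P. S. Lemos and V. T. Zanchin, Phys. Rev. D **81**, 124016 (2010).

[4] J. P. S. Lemos and V. T. Zanchin, Phys. Rev. D **95**, 104040 (2017).

[5] J. P. S. Lemos and P. Luz, Phys. Rev. D **103**, 104046 (2021).

[6] S. Chandrasekhar, Astrophys. J. **140**, 417 (1964).

[7] M. Omote and H. Sato, Gen. Relativ. Gravit. **5**, 387 (1974).

[8] I. Glazer, Ann. Phys. (N.Y.) **101**, 594 (1976).

[9] A. D. D. Masa, J. P. S. Lemos, and V. T. Zanchin, "Stability of electrically charged stars, regular black holes, quasiblack holes, and quasinonblack holes," arXiv:2301.06563.

[10] M. I. Nouh, A. A. Hassaballa, and Y. M. Nouh, "Charge compensation and radial stability in relativistic stars under nuclear pressure constraints," arXiv:2612.42304.

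[11] C. L. Pekeris, Astrophys. J. **88**, 189 (1938).

[12] N. R. Lebovitz, Astrophys. J. **146**, 946 (1966).

[13] Z. Lin, Y. Wang, and H. Zhu, "Stability of non-isentropic gaseous stars," arXiv:2609.14250.

[14] G. I. Taylor, Proc. R. Soc. A **201**, 192 (1950).

[15] D. G. Ebin, Commun. Partial Differ. Equations **12**, 1175 (1987).

[16] K. S. Thorne, Astrophys. J. **144**, 201 (1966).

[17] B. F. Schutz, Astrophys. J. **161**, 1173 (1970).

[18] S. L. Detweiler and J. R. Ipser, Astrophys. J. **185**, 685 (1973).

[19] K. Prabhu, J. S. Schiffrin, and R. M. Wald, Classical Quantum Gravity **33**, 185007 (2016).

[20] K. Shi, Y. Tian, X. Wu, H. Zhang, and J. Zhang, "Dynamic and thermodynamic stability of charged perfect fluid stars," arXiv:2211.11574.

[21] A. H. Taub, Commun. Math. Phys. **15**, 235 (1969); J. L. Friedman and B. F. Schutz, Astrophys. J. **200**, 204 (1975).

[22] Y. Gao and M. Shibata, "Quasi-normal modes and instabilities of rotating relativistic stars," arXiv:2611.03986.

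[23] T. G. Cowling, Mon. Not. R. Astron. Soc. **101**, 367 (1941).

[24] Y. Guo and I. Tice, SIAM J. Math. Anal. **42**, 1688 (2010).

[25] G. Duvaut and J.-L. Lions, *Inequalities in Mechanics and Physics* (Springer, Berlin, 1976), Chap. III.
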